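\documentclass[12pt,twoside]{amsart}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Div}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Intersections of log centers]{On intersections of log centers}
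\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14B05, Secondary: 14E30}

\begin{abstract}
Koll\'ar proved that the minimal log discrepancy of an intersection of two
subvarieties of a log canonical pair is at most the sum of their minimal log
discrepancies, if this sum is less than $1$. We find the exact range of this
inequality. It holds as soon as one of the two numbers is at most $1$, and it
fails for any two prescribed numbers greater than $1$. In general, no
polynomial in the two numbers is an upper bound.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Two subvarieties of a nonsingular variety meet in codimension at most the sum
of their codimensions. This is false on singular varieties. On a log canonical
pair $(X,B)$, the codimension of a Grothendieck point $\eta$ has a natural
substitute in Shokurov's {\em minimal log discrepancy} $a(\eta;B)$. The two
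agree if $X$ is nonsingular and $B=0$ (definitions are recalled in
Section~1). One may therefore ask whether
\begin{equation}\label{sub}
a(\eta;B)\le a(\xi_1;B)+a(\xi_2;B)
\end{equation}
for every generic point $\eta$ of an intersection
$\bar\xi_1\cap\bar\xi_2$.
\par
When the right hand side is zero, (\ref{sub}) says that an intersection of log
canonical centers is a union of log canonical centers. This is due to Kawamata
\cite{Ka} on log terminal varieties, and to Ambro and Fujino
\cite{Am03,Fu} in general. Koll\'ar extended it to {\em log centers}, the
subvarieties with minimal log discrepancy less than $1$:

\begin{thm}\label{kollar} \cite[Theorem 2]{Ko}
Let $(X,B)$ be a log canonical log variety. Then {\rm (\ref{sub})} holds if
$a(\xi_1;B)+a(\xi_2;B)<1$.
\end{thm}

We know of no larger range in the literature, and of no counterexample.
Theorem~\ref{kollar} thus leaves the following problem open, although it is
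not posed explicitly in \cite{Ko}:

\begin{prob}\label{problem}
Find all pairs $(a_1,a_2)$ of non-negative real numbers such that
{\rm (\ref{sub})} holds on every log canonical log variety, whenever
$a(\xi_1;B)=a_1$ and $a(\xi_2;B)=a_2$.
\end{prob}

We show that the answer is $\min(a_1,a_2)\le 1$.

\begin{mthm}
\begin{enumerate}
\item Let $(X,B)$ be a log canonical log variety, let $\xi_1,\xi_2\in X$, and
let $\eta$ be a generic point of $\bar\xi_1\cap\bar\xi_2$. If
$a(\xi_1;B)\le 1$, then
$$
a(\eta;B)\le a(\xi_1;B)+a(\xi_2;B).
$$
\item For any real numbers $a_1,a_2>1$ there exist a log canonical log variety
$(X,B)$ and points $\xi_1,\xi_2\in X$, whose closures meet in a single closed
point $x$, such that $a(\xi_1;B)=a_1$, $a(\xi_2;B)=a_2$ and
$$
a(x;B)=a_1+a_2+\min(a_1,a_2)-1>a_1+a_2.
$$
\item For every sufficiently large $N$ there exist a log canonical variety $X$
and points $\xi_1,\xi_2\in X$, whose closures meet in a single closed point
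$x$, such that
$$
a(\xi_1;0)\le N^2,\quad a(\xi_2;0)\le N^2,\quad a(x;0)\ge e^{N/3}.
$$
\end{enumerate}
\end{mthm}

In particular, the condition ``$<1$'' in Theorem~\ref{kollar} can be replaced
by ``$\le 2$'', and the constant $2$ is optimal.
\par
Section~1 fixes the notation and states the results that we quote. Part (1) is
proved in Section~2. As in \cite{Ko}, we use the Logarithmic Minimal Model
Program (LMMP) to turn the preimage of $\bar\xi_1$ into a divisor. This is not
available for $\xi_2$, whose minimal log discrepancy is arbitrary. We handle
$\xi_2$ on a cyclic cover, by the lower semi-continuity of minimal log
discrepancies, which was conjectured by Ambro \cite{Am99} and proved in a
recent preprint of Landi \cite{La}.
\par
Section~3 contains a formula for the minimal log discrepancies of certain
quotients of cones over Calabi--Yau manifolds. The last section deduces (2) and
(3) from it. These two sections use neither LMMP nor \cite{La}. The examples
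exploit automorphisms which have fixed points on a singular variety, but none
on a resolution. This mechanism is due to Nakamura and Shibata, who used it to
disprove precise inversion of adjunction and Shokurov's index conjecture for
non-klt singularities \cite{NS1,NS2}.

\section{Prerequisites}

We work over an algebraically closed field $k$ of characteristic $0$. Points
are Grothendieck points, unless they are said to be closed. A
{\em generic point} of a closed subset is the generic point of one of its
irreducible components. For $\eta\in\bar\xi$, we write $\codim(\eta,\xi)$ for
the codimension of $\bar\eta$ in $\bar\xi$.

\begin{defn}
A {\em log variety} $(X,B)$ consists of a normal variety $X$ and an effective
$\R$-divisor $B$ such that $K_X+B$ is $\R$-Cartier. Let $\mu:Y\to X$ be a
proper birational morphism with $Y$ normal, and write
$\mu^*(K_X+B)=K_Y+B_Y$. The {\em log discrepancy} $a(E;B)$ of a prime divisor
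$E\subset Y$ is $1$ minus its coefficient in $B_Y$. The {\em center} of $E$ is
the generic point of $\mu(E)$.
\end{defn}

\begin{defn}
The {\em minimal log discrepancy} $a(\eta;B)$ is the infimum of $a(E;B)$ over
all $E$ with center $\eta$. It is $0$ by convention if $\eta$ is the generic
point of $X$. The log variety is {\em log canonical} if $a(E;B)\ge 0$ for every
$E$. In this case, an {\em lc center} is a subvariety $\bar\zeta\ne X$ with
$a(\zeta;B)=0$.
\end{defn}

Assume $(X,B)$ is log canonical. Then it has finitely many lc centers.
Moreover, if $\bar\eta\ne X$, then $a(\eta;B)$ is the minimum of $a(E;B)$ over
the finitely many divisors with center $\eta$ on one log resolution. Here one
can take any log resolution on which the preimage of $\bar\eta$ is a divisor,
having normal crossings with the exceptional locus and the transform of $B$
\cite[Section 1]{Am99}.

\begin{lem}\label{cont}
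Let $S$ be a reduced divisor on a normal variety $X$. Let $\cP$ be the set of
$\R$-divisors $B$ supported by $S$ such that $(X,B)$ is a log canonical log
variety. Then $\cP$ is a rational polytope, and $B\mapsto a(\eta;B)$ is
continuous on $\cP$ for every $\eta\in X$.
\end{lem}

\begin{proof}
The condition that $K_X+B$ is $\R$-Cartier defines a rational affine subspace,
on which each $a(E;B)$ is an affine function with rational coefficients. Fix a
log resolution of $(X,S)$ as above. It shows that $\cP$ is cut out by finitely
many rational inequalities, and that $a(\eta;B)$ is the minimum of finitely
many affine functions on $\cP$.
\end{proof}

\begin{notation}\label{val}
For a valuation $v=q\cdot\ord_E$ with $q\in\Q_{>0}$, set
$a(v;B)=q\cdot a(E;B)$. We use two standard formulas.
\begin{itemize}
\item[a)] Let $z_1,\dots,z_r$ be a regular system of parameters in a
nonsingular point, near which $B=\sum_l b_l\Div(z_l)$. If $v$ is the monomial
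valuation with positive rational weights $v(z_l)$, then
$a(v;B)=\sum_l(1-b_l)v(z_l)$.
\item[b)] Let $\pi:(\tilde X,\tilde B)\to(X,B)$ be a finite surjective morphism
such that $K_{\tilde X}+\tilde B=\pi^*(K_X+B)$. For a prime divisor $\tilde E$
over $\tilde X$, the restriction of $\ord_{\tilde E}$ to $k(X)$ is
$e\cdot\ord_E$, for some positive integer $e$ and some prime divisor $E$ over
$X$. Moreover $a(\tilde E;\tilde B)=e\cdot a(E;B)$ \cite[proof of 5.20]{KM}.
Equivalently, $a(v;\tilde B)=a(v|_{k(X)};B)$. In particular, one of the two
pairs is log canonical iff the other one is.
\end{itemize}
\end{notation}

We will use the following three results.

\begin{prop}\label{extract} \cite[Lemma 8]{Ko}
Let $(X,B)$ be a quasi-projective log canonical log variety with $B$ rational,
and let $\xi\in X$ satisfy $\bar\xi\ne X$ and $a(\xi;B)<1$. There exists a
projective birational morphism $\mu:Y\to X$ such that $B_Y$ is effective,
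$(Y,B_Y)$ is $\Q$-factorial and dlt, and $Y$ contains a prime divisor $D$ with
$\mu(D)=\bar\xi$ and $a(D;B)=a(\xi;B)$.
\end{prop}

\begin{thm}\label{mmp} \cite[Theorem 1.1]{Bi}, \cite{HX}
Let $Y\to X$ be a projective birational morphism of normal quasi-projective
varieties. Let $\Delta',\Delta''$ be effective $\Q$-divisors such that
$(Y,\Delta'+\Delta'')$ is $\Q$-factorial and dlt, and
$K_Y+\Delta'+\Delta''\sim_\Q 0$ over $X$. Then the $(K_Y+\Delta'')$-LMMP over
$X$, with scaling of an ample divisor, terminates with a $\Q$-factorial minimal
model.
\end{thm}

\begin{thm}\label{lsc} \cite[Theorem 1.1]{La}
Let $(X,B)$ be a log variety, and let $\eta\in\bar\xi$. Then
$$
a(\eta;B)\le a(\xi;B)+\codim(\eta,\xi).
$$
\end{thm}

\begin{rem}
Landi's theorem is stated as the lower semi-continuity of $x\mapsto a(x;B)$ on
closed points. It is equivalent to the form above by \cite[Section 2]{Am99};
see also \cite[(2.3)]{La}.
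\end{rem}

\section{The intersection inequality}

\begin{thm}\label{ineq}
Let $(X,B)$ be a log canonical log variety, and let $\eta$ be a generic point
of $\bar\xi_1\cap\bar\xi_2$. If $a(\xi_1;B)\le 1$, then {\rm (\ref{sub})}
holds.
\end{thm}

We reduce it to the case where $\bar\xi_1$ is a $\Q$-Cartier divisor:

\begin{prop}\label{divisor}
Let $(Y,B)$ be a log canonical log variety, and let $D$ be a $\Q$-Cartier prime
divisor, with coefficient $b$ in $B$. Let $\xi\in Y\setminus D$, and let
$\theta$ be a generic point of $\bar\xi\cap D$. Then
$$
a(\theta;B)\le a(\xi;B)+1-b.
$$
\end{prop}

\begin{proof} (of Theorem~\ref{ineq})
If one of $\bar\xi_1,\bar\xi_2$ contains the other, then $\eta$ is one of
$\xi_1,\xi_2$, and (\ref{sub}) holds because both terms on the right are
non-negative. We exclude this case, and replace $X$ by an affine neighborhood
of $\eta$.
\par
{\em Step 1:} Assume $B$ is rational and $a(\xi_1;B)<1$. We first construct a
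model on which the preimage of $\bar\xi_1$ is a prime divisor, following
\cite[Lemma 9]{Ko}.
\par
Take $Y$ and $D$ from Proposition~\ref{extract}, applied to $\xi_1$. The
coefficient of $D$ in $B_Y$ is $b=1-a(\xi_1;B)>0$. By Theorem~\ref{mmp}, we can
run an LMMP over $X$ for $K_Y+B_Y-bD$, ending with a $\Q$-factorial minimal
model $\mu':Y'\to X$. Since
$$
K_Y+B_Y-bD\sim_\Q -bD\quad\mbox{over } X,
$$
the transform of $D$ is positive on each extremal ray of this LMMP. The
exceptional divisor of a divisorial contraction is negative on the ray, so $D$
is not contracted. Let $D'$ and $B'$ be the pushforwards of $D$ and $B_Y$ to
$Y'$. Then $B'$ is effective, $K_{Y'}+B'=\mu'^*(K_X+B)$, $\mu'(D')=\bar\xi_1$,
and $-D'$ is $\mu'$-nef.
\par
The fibers of $\mu'$ are connected. If a fiber met $D'$ without being contained
in it, it would contain a curve with the same property. Such a curve has
positive intersection with $D'$, which is impossible. Therefore
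$$
\mu'^{-1}(\bar\xi_1)=D'.
$$
\par
{\em Step 2:} We keep the assumptions of Step 1. Choose a divisor $E$ with
center $\xi_2$ on $X$ and $a(E;B)=a(\xi_2;B)$, and let $\xi$ be its center on
$Y'$. Then $a(\xi;B')\le a(\xi_2;B)$, and $\xi\notin D'$ because
$\xi_2\notin\bar\xi_1$. By Step 1,
$$
\mu'(\bar\xi\cap D')=\bar\xi_2\cap\bar\xi_1.
$$
Hence some generic point $\theta$ of $\bar\xi\cap D'$ is mapped to $\eta$.
Proposition~\ref{divisor} gives
$$
a(\eta;B)\le a(\theta;B')\le a(\xi;B')+1-b\le a(\xi_2;B)+a(\xi_1;B).
$$
\par
{\em Step 3:} Assume $a(\xi_1;B)<1$, with $B$ real. By Lemma~\ref{cont}, $B$ is
a limit of rational divisors $B_n$, supported by its support, such that
$(X,B_n)$ is a log canonical log variety and $a(\xi_1;B_n)<1$. The inequality
holds for each $B_n$ by Step 2. It passes to the limit by the same lemma.
\par
{\em Step 4:} Assume $a(\xi_1;B)=1$. Suppose first that there is an lc center
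$\bar\zeta$ with $\eta\in\bar\zeta\subset\bar\xi_1$. Then $\eta$ is also a
generic point of $\bar\zeta\cap\bar\xi_2$, and Step 3 gives
$a(\eta;B)\le a(\xi_2;B)$.
\par
Otherwise, we shrink $X$ near $\eta$ so that $\bar\xi_1$ contains no lc center.
By prime avoidance, there is a non-zero regular function $h$ which vanishes on
$\bar\xi_1$, but does not vanish identically on any lc center. Set
$H=\Div(h)$. On a log resolution of $(X,B+H)$, the function $h$ has order zero
along every divisor $E$ with $a(E;B)=0$. Thus $(X,B+\delta H)$ is log canonical
for small $\delta>0$. Since $a(\xi_1;B+\delta H)\le 1-\delta$, Step 3 yields
$$
a(\eta;B+\delta H)\le 1-\delta+a(\xi_2;B+\delta H)\le 1+a(\xi_2;B).
$$
We conclude by letting $\delta\to 0$, using Lemma~\ref{cont}.
\end{proof}

\begin{proof} (of Proposition~\ref{divisor})
Shrinking $Y$ near $\theta$, we may assume $rD=\Div(h)$ for some integer $r>0$.
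In particular $\codim(\theta,\xi)=1$. Let $\pi:\tilde Y\to Y$ be the
normalization of $Y$ in the field generated over $k(Y)$ by an $r$-th root
$\tilde h$ of $h$. Then $\pi$ is \'etale over $Y\setminus D$, where $h$ is a
unit. It is also \'etale over the generic point of $D$, where $h$ is a unit
times an $r$-th power. Setting $\tilde B=\pi^*B$, we obtain
$$
K_{\tilde Y}+\tilde B=\pi^*(K_Y+B).
$$
The divisor $\tilde D=\pi^*D=\Div(\tilde h)$ is Cartier, and
$\tilde B-b\tilde D$ is effective.
\par
Choose a point $\tilde\xi$ over $\xi$, and a point $\tilde\theta$ over $\theta$
in the closure of $\tilde\xi$. Since $\pi$ is finite,
$\codim(\tilde\theta,\tilde\xi)=1$. We have
\begin{equation*}
\begin{split}
a(\theta;B)&\le a(\tilde\theta;\tilde B)\\
&\le a(\tilde\theta;\tilde B-b\tilde D)-b\\
&\le a(\tilde\xi;\tilde B-b\tilde D)+1-b\\
&=a(\xi;B)+1-b.
\end{split}
\end{equation*}
The first line follows from \ref{val}.b), as log discrepancies are
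non-negative. The second holds because $\tilde h$ has order at least $1$ along
every divisor with center $\tilde\theta$. The third is Theorem~\ref{lsc}. The
last one holds because $\tilde\xi\notin\tilde D$ and $\pi$ is \'etale in
$\tilde\xi$.
\end{proof}

\begin{cor}
Let $(X,B)$ be a log canonical log variety, and let $\eta$ be a generic point
of $\bar\xi_1\cap\dots\cap\bar\xi_n$. Assume that at most one of the numbers
$a(\xi_i;B)$ exceeds $1$, which is the case if their sum is at most $2$. Then
$$
a(\eta;B)\le\sum_{i=1}^n a(\xi_i;B).
$$
\end{cor}

\begin{proof}
We use induction on $n$. For $n\ge 2$, we may assume $a(\xi_1;B)\le 1$. Choose
a generic point $\zeta$ of $\bar\xi_2\cap\dots\cap\bar\xi_n$ with
$\eta\in\bar\zeta$. Then $\eta$ is a generic point of
$\bar\xi_1\cap\bar\zeta$, so $a(\eta;B)\le a(\xi_1;B)+a(\zeta;B)$. The
inductive hypothesis applies to $\zeta$.
\end{proof}

\section{Quotients of Calabi--Yau cones}

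Fix an integer $M\ge 2$ and a primitive $M$-th root of unity $\epsilon$. Let
$G=\Z/M\times\Z/M$, with standard generators $g_1,g_2$. Assume that $G$ acts on
a nonsingular projective variety $V$, with $\dim V>0$ and $K_V\sim 0$.

\begin{defn}
Let $g\in G$ fix a closed point $P\in V$. If the eigenvalues of $g^*$ on the
cotangent space in $P$ are $\epsilon^{k_l}$, with $0\le k_l<M$, then the
{\em age} of $g$ in $P$ is $\sum_l k_l/M$. We denote by $\age(i,j)$ the least
age of $g_1^ig_2^j$ in a fixed point. If there is no fixed point, we set
$\age(i,j)=\infty$.
\end{defn}

\begin{notation}\label{constr}
Let $L$ be the pullback to $V$ of an ample line bundle on $V/G$. Let $T$ be the
total space of $L^{-1}$, and identify $V$ with its zero section. The morphism
$$
\rho:T\to C=\Spec\bigoplus_{n\ge 0}H^0(V,L^n)
$$
is $G$-equivariant and birational, and it contracts $V$ to the vertex $o$ of
$C$. Local trivializations on $V/G$ give $G$-invariant fiber coordinates $t$ on
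$T$. If $\omega$ trivializes $K_V$, then $\omega\wedge dt/t$ trivializes
$K_T+V$. Hence $K_C\sim 0$ and $\rho^*K_C=K_T+V$.
\par
Choose integers $n_1,n_2\ge 2$ and real numbers $0<c_1\le n_1$,
$0<c_2\le n_2$. Let $\A=\A^{n_1}\times\A^{n_2}$, with coordinates $x_l$ on the
first factor and $y_l$ on the second. Let $g_1^*$ multiply each $x_l$ by
$\epsilon$ and fix each $y_l$. Let $g_2^*$ fix each $x_l$ and multiply each
$y_l$ by $\epsilon$. Set
$$
\Delta=\Bigl(1-\frac{c_1}{n_1}\Bigr)\sum_l\Div(x_l)+
       \Bigl(1-\frac{c_2}{n_2}\Bigr)\sum_l\Div(y_l),
\qquad X=(C\times\A)/G.
$$
Since $n_1,n_2\ge 2$, the quotient map is \'etale in codimension one. Let $B$
be the divisor on $X$ whose pullback is $C\times\Delta$. Then $(X,B)$ is a log
variety, and the pullback of $K_X+B$ to $W=T\times\A$ is $K_W+B_W$, where
$$
B_W=V\times\A+T\times\Delta.
$$
This divisor has simple normal crossings and coefficients at most $1$.
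Therefore $(X,B)$ is log canonical.
\par
Let $\xi_1,\xi_2\in X$ be the generic points of the images of
$\{o\}\times\{0\}\times\A^{n_2}$ and $\{o\}\times\A^{n_1}\times\{0\}$. These
two subvarieties are $G$-invariant, so $\bar\xi_1\cap\bar\xi_2$ consists of the
image $x$ of $(o,0,0)$.
\end{notation}

The following is a form of the Reid--Tai computation (cf. \cite{Re}).

\begin{prop}\label{formula}
In the above notation,
\begin{align*}
a(\xi_1;B)&=\min_{1\le i\le M}\Bigl(\frac{ic_1}{M}+\age(i,0)\Bigr),\\
a(\xi_2;B)&=\min_{1\le j\le M}\Bigl(\frac{jc_2}{M}+\age(0,j)\Bigr),\\
a(x;B)&=\min_{1\le i,j\le M}\Bigl(\frac{ic_1+jc_2}{M}+\age(i,j)\Bigr).
\end{align*}
\end{prop}

\begin{proof}
By symmetry, it is enough to consider $\zeta\in\{\xi_1,x\}$. Set $J=\{0\}$ if
$\zeta=\xi_1$, and $J=\{1,\dots,M\}$ if $\zeta=x$. We must show that
$a(\zeta;B)$ is the minimum of
$$
\alpha(i,j)=\frac{ic_1+jc_2}{M}+\age(i,j),\qquad 1\le i\le M,\ j\in J.
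$$
\par
{\em Step 1:} We choose local coordinates. Let $g\in G$ and let $P\in V$ be a
closed point. Take a $G$-invariant affine neighborhood $U$ of $P$, over which
an invariant fiber coordinate $t$ is defined. The ring $\cO(U)$ is spanned by
$G$-eigenfunctions. Those which are not fixed by $g$ generate the ideal of the
fixed locus $U^g$, and this locus is nonsingular. So if $g$ fixes $P$, there are
$G$-eigenfunctions $z_1,\dots,z_r$, with
$$
g^*z_l=\epsilon^{k_l}z_l,\qquad 0<k_l<M,
$$
whose differentials form a basis of the conormal space of $V^g$ in $P$. The age
of $g$ in $P$ is then $\sum_l k_l/M$.
\par
{\em Step 2:} We prove the lower bound. Let $E$ be a prime divisor over $X$
with center $\zeta$, and extend $\ord_E$ to a valuation $v$ of $k(W)$. By
\ref{val}.b), $a(E;B)=a(v;B_W)$. All $v(x_l)$ are positive. The $v(y_l)$ are
zero if $\zeta=\xi_1$, and positive if $\zeta=x$.
\par
Since $x_1^M,y_1^M\in k(X)$, there are $1\le i\le M$ and $j\in J$ such that
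$v(x_1)\equiv i/M$ and $v(y_1)\equiv j/M$ modulo $\Z$. Set $g=g_1^ig_2^j$.
Every $G$-eigenfunction $\varphi\in k(W)$ is the product of an element of
$k(X)$ and a monomial in $x_1,y_1$. Hence
\begin{equation}\label{cong}
g^*\varphi=\epsilon^n\varphi\quad\Longrightarrow\quad
v(\varphi)\equiv n/M \pmod{\Z}.
\end{equation}
In particular, $v(x_l)\ge i/M$ and $v(y_l)\ge j/M$ for all $l$.
\par
Let $Q$ be a closed point in the closure of the center of $v$ on $W$, and let
$P$ be its projection to $V$. Take $U$ as in Step 1. The valuation $v$ is
non-negative on $\cO(U)$. By (\ref{cong}), it is positive on every
$G$-eigenfunction in $\cO(U)$ which is not fixed by $g$. These functions
therefore vanish in $P$, that is, $g$ fixes $P$. Choose $z_1,\dots,z_r$ as in
Step 1. Then $v(z_l)\ge k_l/M$, by (\ref{cong}) again.
\par
The functions $t,z_l,x_l,y_l$ define a reduced divisor $\Sigma$ with simple
normal crossings near $Q$. So $a(v;\Sigma)\ge 0$, and
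\begin{equation*}
\begin{split}
a(v;B_W)&=a(v;\Sigma)+\sum_l v(z_l)+\frac{c_1}{n_1}\sum_l v(x_l)
          +\frac{c_2}{n_2}\sum_l v(y_l)\\
&\ge\alpha(i,j).
\end{split}
\end{equation*}
\par
{\em Step 3:} We prove the upper bound. Let $1\le i\le M$ and $j\in J$, with
$\age(i,j)<\infty$. Let $P$ be a fixed point of $g=g_1^ig_2^j$ of least age,
and let $F$ be the component of $V^g$ through $P$. Let $R$ be the local ring of
$W$ in the generic point of $F\times\{0\}\times\A^{n_2}$ if $\zeta=\xi_1$, and
of $F\times\{0\}\times\{0\}$ if $\zeta=x$. The functions $t,z_l,x_l$, together
with the $y_l$ if $\zeta=x$, form a regular system of parameters of $R$. Let
$v$ be the monomial valuation with weights
$$
v(t)=1,\quad v(z_l)=\frac{k_l}{M},\quad v(x_l)=\frac iM,\quad
v(y_l)=\frac jM.
$$
Its center on $X$ is $\zeta$, and $a(v;B_W)=\alpha(i,j)$ by \ref{val}.a).
\par
The automorphism $g$ acts on $R$, and trivially on its residue field. It
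multiplies a parameter of weight $w$ by $\epsilon^{Mw}$. So it acts by
$\epsilon^{Mw}$ on the piece of degree $w$ of the graded ring of $R$ with
respect to $v$. It follows that $v$ takes integer values on the $g$-invariant
elements of $R$. Every element of $k(X)$ is a quotient of two such elements.
Therefore $v|_{k(X)}=q\cdot\ord_E$, for a positive integer $q$ and a divisor
$E$ with center $\zeta$. Finally,
$$
a(\zeta;B)\le a(E;B)=\frac{\alpha(i,j)}{q}\le\alpha(i,j).
$$
\end{proof}

\section{Counterexamples}

In view of Proposition~\ref{formula}, we look for $V$ on which $g_1$ and $g_2$
have fixed points, while $g_1g_2$ has none. We take a fiber product of two
anticanonical pencils, as in Schoen's construction \cite{Sc}, with the
classical Godeaux action on each factor.

\begin{lem}\label{cy}
For every prime $m$ there exists a nonsingular projective variety $V_m$ of
dimension $2m-3$, with $K_{V_m}\sim 0$ and an action of $\Z/m\times\Z/m$, such
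that
$$
\age(i,j)=
\begin{cases}
0&\mbox{if $m$ divides both $i$ and $j$,}\\
(m-1)/2&\mbox{if $m$ divides exactly one of them,}\\
\infty&\mbox{if $m$ divides neither.}
\end{cases}
$$
\end{lem}

\begin{proof}
Consider $\bP=\bP^1\times\bP^{m-1}\times\bP^{m-1}$, with homogeneous
coordinates $s_0,s_1$; $u_0,\dots,u_{m-1}$; $w_0,\dots,w_{m-1}$. Let $\epsilon$
be a primitive $m$-th root of unity. Let $g_1$ act on the second factor by
$u_l\mapsto\epsilon^lu_l$, and let $g_2$ act on the third factor by
$w_l\mapsto\epsilon^lw_l$. Define $V_m\subset\bP$ by
$$
s_0f_0(u)+s_1f_1(u)=0,\qquad s_0h_0(w)+s_1h_1(w)=0,
$$
where $f_0,f_1,h_0,h_1$ are general invariant forms of degree $m$.
\par
{\em Step 1:} The forms $u_l^m$ and $w_l^m$ are invariant, so both equations
move in free linear systems. By Bertini's theorem, $V_m$ is nonsingular of
dimension $2m-3$. The degrees $(1,m,0)$ and $(1,0,m)$ add up to the degree of
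$-K_\bP$, hence $K_{V_m}\sim 0$. The sheaves $\cO(-1,-m,0)$ and $\cO(-1,0,-m)$
have no cohomology, and $\cO(-2,-m,-m)$ has cohomology only in degree
$2m-1\ge 3$. The Koszul complex gives $h^0(\cO_{V_m})=1$, so $V_m$ is non-empty
and connected.
\par
{\em Step 2:} Assume $m$ divides $j$ but not $i$. Since $m$ is prime, the fixed
points of $g_1^i$ on $\bP^{m-1}$ are the coordinate points $e_l$. For $u=e_l$,
the first equation has a unique solution $s=\sigma_l\in\bP^1$, and then the
second equation has a solution $w$. So $g_1^i$ has fixed points on $V_m$, and
they all lie over $\sigma_0,\dots,\sigma_{m-1}$.
\par
In such a point, the eigenvalues different from $1$ on the cotangent space of
$\bP$ are $\epsilon,\epsilon^2,\dots,\epsilon^{m-1}$, each with multiplicity
one. The same holds for $V_m$, because it has invariant local equations.
Therefore the age is
$$
\frac{1+2+\dots+(m-1)}{m}=\frac{m-1}{2}.
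$$
The case where $m$ divides $i$ but not $j$ is symmetric. There the fixed points
lie over $m$ points $\sigma'_l\in\bP^1$, determined by $h_0,h_1$.
\par
{\em Step 3:} Assume $m$ divides neither $i$ nor $j$. In a fixed point of
$g_1^ig_2^j$, both $u$ and $w$ are coordinate points. This forces
$\sigma_l=\sigma'_{l'}$ for some $l,l'$, which does not happen for general
forms.
\end{proof}

\begin{proof} (of the Main Theorem)
Part (1) is Theorem~\ref{ineq}.
\par
(2): In Notation~\ref{constr}, take $M=2$, $V=V_2$, and
$$
c_1=2a_1-1,\quad c_2=2a_2-1,\quad n_1=\lceil c_1\rceil,\quad
n_2=\lceil c_2\rceil.
$$
We have $c_1>a_1>1$ and $c_2>a_2>1$, so $n_1,n_2\ge 2$. By
Proposition~\ref{formula} and Lemma~\ref{cy},
$$
a(\xi_1;B)=\min\Bigl(\frac{c_1+1}{2},c_1\Bigr)=a_1,
$$
and similarly $a(\xi_2;B)=a_2$. In the formula for $a(x;B)$, the term with
$(i,j)=(1,1)$ is infinite. The other three terms give
$$
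a(x;B)=\min(a_1+c_2,\ c_1+a_2,\ c_1+c_2)=a_1+a_2+\min(a_1,a_2)-1.
$$
\par
(3): Let $M$ be the product of the primes $m\le N$, and let $V$ be the product
of the corresponding varieties $V_m$. The group $G=\Z/M\times\Z/M$ acts on each
$V_m$ through its quotient $\Z/m\times\Z/m$, and ages add up over the factors.
Take $n_1=n_2=c_1=c_2=M$, so that $B=0$. The term with $i=1$ in
Proposition~\ref{formula} gives
$$
a(\xi_1;0)\le 1+\sum_{m\le N,\ m\ \mathrm{prime}}\frac{m-1}{2}\le N^2,
$$
and the same bound holds for $\xi_2$. On the other hand, $\age(i,j)$ is finite
only if every prime $m\le N$ divides $i$ or $j$. In this case $M$ divides $ij$,
so $i+j\ge 2\sqrt M$. Therefore
$$
a(x;0)\ge 2\sqrt M.
$$
By the prime number theorem, $(\log M)/N\to 1$ as $N\to\infty$. Hence
$2\sqrt M\ge e^{N/3}$ for $N$ large.
\end{proof}

\begin{exmp}
The variety $V_2$ is an elliptic curve, on which $g_1,g_2$ are involutions with
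fixed points and $g_1g_2$ is a translation. For $a_1=a_2=\frac32$ we obtain
$B=0$ and the $6$-fold
$$
X=(C\times\A^2\times\A^2)/(\Z/2\times\Z/2),
$$
where $C$ is a cone over $V_2$. It contains two surfaces with minimal log
discrepancy $\frac32$, which meet in one point with minimal log discrepancy
$\frac72$.
\end{exmp}

\begin{rem}
In all these examples $x$ lies on an lc center, namely the image of
$\{o\}\times\A$. So they say nothing about (\ref{sub}) for Kawamata log
terminal pairs. By part (3), $a(\eta;B)$ is not bounded by any polynomial in
$a(\xi_1;B)$ and $a(\xi_2;B)$ that is independent of the dimension. We do not
know whether some faster growing function of these two numbers is a bound.
\end{rem}

\end{document}
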